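\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\lca}{\mathrm{lca}}
\newcommand{\pos}{\mathrm{pos}}

\title{Single-Source Distance Sensitivity Oracles\\ with Optimal Space and Constant Query Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Single-Source Distance Sensitivity Oracle (Single-Source DSO) reports the distance from a fixed source to any target after one edge or vertex has failed. For undirected graphs with $n$ vertices, $m$ edges, and integer weights in $[1,M]$, $M\le n$, Bil\`o, Cohen, Friedrich, and Schirneck [ESA 2021] gave an oracle with $O(M^{1/2}n^{3/2})$ words of space and logarithmic query time. For constant query time they needed $O(M^{1/3}n^{5/3})$ words. They also proved a lower bound of $\Omega(M^{1/2}n^{3/2})$ bits.

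We close the gap and remove the trade-off. Our oracle takes $O(M^{1/2}n^{3/2})$ \emph{bits} and has \emph{constant} query time, for both edge and vertex failures. A deterministic, combinatorial algorithm builds it in time $O(m\sqrt{Mn})$, without logarithmic factors. The oracle can be split into vertex labels of optimal length $O(\sqrt{Mn})$. For $M>n$, we show that the optimal space is $\Theta(n^2\log(2M/n))$ bits, again with constant query time. Finally, we prove that reporting paths needs more space than reporting distances: for $M\le n^{1-\varepsilon}$, it takes $\Theta(M^{1/2}n^{3/2}\log n)$ bits.
\end{abstract}

\section{Introduction}

We study how much memory is needed to look up the distances from a source after a single failure. Throughout, $G$ is an undirected graph with $n$ vertices, $m$ edges, integer edge weights in $[1,M]$, and a source $s$. For an edge or vertex $f$, the \emph{replacement distance} $d(s,t,f)$ is the distance from $s$ to $t$ in $G-f$.

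\paragraph{The SSRP problem.}
The Single-Source Replacement Paths (SSRP) problem asks for all replacement distances. Only $O(n^2)$ of them can differ from the original distances. For edge failures, Chechik and Cohen~\cite{CC19} solved the unweighted problem combinatorially in time $\Ot(m\sqrt n+n^2)$, where $\Ot$ hides polylogarithmic factors. Grandoni and Vassilevska Williams~\cite{GV20} solved the weighted problem in time $\Ot(Mn^\omega)$, where $\omega$ is the exponent of matrix multiplication. Bil\`o, Cohen, Friedrich, and Schirneck~\cite{BCFS21} derandomized both algorithms. For directed graphs, see~\cite{BCCFS22,CM20,HI26}.

\paragraph{Single-Source DSOs.}
A Single-Source DSO returns $d(s,t,f)$ on query $(t,f)$. It can be much smaller than the output of SSRP. In unweighted graphs, Parter and Peleg~\cite{PP16} showed that $O(n^{3/2})$ edges preserve all replacement distances. Oracles of size $\Ot(n^{3/2})$ followed, first with query time $\Ot(\sqrt n)$~\cite{BCGLPP18} and then, by Gupta and Singh~\cite{GS18}, with query time $\Ot(1)$.

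The smallest known oracles are those of~\cite{BCFS21}. For $M\le n$, they take $O(M^{1/2}n^{3/2})$ words with query time $O(\log n)$, or $O(M^{1/3}n^{5/3})$ words with query time $O(1)$. The same paper proves a lower bound of $\Omega(\min\{M^{1/2}n^{3/2},n^2\})$ bits. This leaves a logarithmic gap in general and a polynomial gap for constant query time. Dey and Gupta~\cite{DG22} later reduced the preprocessing time to $\Ot(m\sqrt n)$ for edge failures in unweighted graphs, with space $\Ot(n^{3/2})$ and query time $\Ot(1)$.

\subsection{Our Contribution}

We determine the optimal space up to a constant factor for all $M=\mathrm{poly}(n)$ and attain it with constant query time. Define
\[
K=\min\{\sqrt{Mn},\,n\}
\qquad\text{and}\qquad
\Lambda=\begin{cases}\sqrt{Mn}&\text{if }M\le n,\\ n\log_2(2M/n)&\text{if }M>n.\end{cases}
\]

\begin{theorem}\label{thm:main}
Undirected graphs with integer weights in $[1,M]$ have a Single-Source DSO for edge and vertex failures that takes $O(n\Lambda)$ bits and has $O(1)$ worst-case query time. It can be built by a deterministic, combinatorial algorithm in time $O(mK)$. The oracle consists of one label of $O(\Lambda)$ bits per vertex. A query reads only the labels of the target and of the failing vertex, or of the endpoints of the failing edge.
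\end{theorem}

For unweighted graphs, this means $O(n^{3/2})$ bits, $O(1)$ query time, and $O(m\sqrt n)$ preprocessing time. Asking all relevant queries solves SSRP deterministically in time $O(mK+n^2)$ for both kinds of failures.

The compression, presented in Section~\ref{sec:labels}, does not depend on how the distances were computed.

\begin{theorem}\label{thm:reduction}
Suppose we are given a shortest path tree rooted in $s$, the distances $d(s,t)$, and the values $d(s,t,f)$ for all targets $t$ and all tree edges $f$ (respectively, all vertices $f$). Then an oracle for edge (respectively, vertex) failures with the label length and query time of Theorem~\ref{thm:main} can be built deterministically in time $O(n^2)$.
\end{theorem}

For edge failures, the input of Theorem~\ref{thm:reduction} can be computed deterministically in time $\Ot(Mn^\omega)$~\cite[Theorem~1]{BCFS21}. So the algebraic oracle of~\cite{BCFS21} also improves to $O(n\Lambda)$ bits and constant query time.

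The space bound is tight. For $M\le n$, the next theorem is due to~\cite{BCFS21}. Section~\ref{sec:lower} extends it to $M>n$.

\begin{theorem}\label{thm:lower}
Regardless of its query time, a Single-Source DSO for edge failures or for vertex failures needs $\Omega(n\Lambda)$ bits on some graph with $O(n)$ vertices and weights in $[1,M]$.
\end{theorem}

The oracles of~\cite{BCFS21} can also report paths. For that task, the logarithmic factor turns out to be necessary.

\begin{theorem}\label{thm:paths}
There is a deterministic Single-Source DSO for edge and vertex failures that reports replacement paths in $O(1)$ time per edge, takes $O(nK\log n)$ bits, and has preprocessing time $O((m+n\log n)K)$. If $M\le n^{1-\varepsilon}$ for a constant $\varepsilon>0$, every path-reporting Single-Source DSO needs $\Omega(nK\log n)$ bits on some graph with $O(n)$ vertices.
\end{theorem}

\subsection{Comparison with Previous Work}

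\begin{table}[ht]
\centering\small
\begin{tabular}{lllll}
\hline
Preprocessing time & Space in bits & Query time & Setting & Reference\\
\hline
$\Ot(mn)$ & $\Ot(n^{3/2})$ & $\Ot(1)$ & R U E & \cite{GS18}\\
$\Ot(m\sqrt n+n^2)$ & $O(n^{3/2}\log n)$ & $O(\log n)$ & D U E & \cite{BCFS21}\\
$\Ot(m\sqrt n+n^2)$ & $O(n^{5/3}\log n)$ & $O(1)$ & D U E & \cite{BCFS21}\\
$\Ot(m\sqrt n)$ & $\Ot(n^{3/2})$ & $\Ot(1)$ & D U E & \cite{DG22}\\
$\Ot(Mn^\omega)$ & $O(M^{1/2}n^{3/2}\log n)$ & $O(\log n)$ & D I E & \cite{BCFS21}\\
$\Ot(Mn^\omega)$ & $O(M^{1/3}n^{5/3}\log n)$ & $O(1)$ & D I E & \cite{BCFS21}\\
$\Ot(M^{7/8}m^{1/2}n^{11/8})^\dagger$ & $O(M^{1/2}n^{3/2}\log n)$ & $\Ot(1)$ & R I EV & \cite{BCFS21}\\
\hline
$O(m\sqrt{Mn})$ & $O(M^{1/2}n^{3/2})$ & $O(1)$ & D I EV & Theorem~\ref{thm:main}\\
$\Ot(Mn^\omega)$ & $O(M^{1/2}n^{3/2})$ & $O(1)$ & D I E & Theorem~\ref{thm:reduction}\\
\hline
\end{tabular}
\caption{Single-Source DSOs for $M\le n$. The settings are randomized (R) or deterministic (D), unweighted (U) or integer weights (I), and edge (E) or vertex (V) failures. $^\dagger$For $m=O(M^{3/4}n^{7/4})$.}
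\label{tab}
\end{table}

Table~\ref{tab} lists the known bounds. Among oracles with constant query time, we save a factor of $(n/M)^{1/6}\log n$ in space. Our preprocessing time is at most the randomized bound of~\cite{BCFS21} on the whole range of that bound, and polynomially smaller on sparse graphs.

Bil\`o et al.~\cite{BCFS21} asked for efficient deterministic algorithms for vertex failures, and for deterministic subquadratic preprocessing when $m=O(n^{3/2-\varepsilon})$. Dey and Gupta~\cite{DG22} answered the second question for edge failures in unweighted graphs. Theorem~\ref{thm:main} extends their bound to weights and vertex failures and removes its logarithmic factors.

\subsection{Techniques}

\paragraph{Sharing positions between targets.}
As in~\cite{BCFS21,GS18}, we compare a target with a pivot above it in the shortest path tree. The distances that the pivot does not explain form a monotone step function with $O(\sqrt{Mn})$ steps. Storing the steps one by one costs a logarithmic factor in space, and searching them costs one in time. We show that the steps of height about $r$ can occur at only $O(Mn/r)$ positions, \emph{for all targets of the pivot together}. The proof adapts the disjoint-stub argument of~\cite{BCFS21} so that it no longer depends on the target. On each scale $r$, a target then stores a monotone sequence of length $O(Mn/r)$ with $r$ possible values. The cost of these sequences decays geometrically on both sides of $r=\sqrt{Mn}$.

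\paragraph{Dominators with slack.}
The vertices that lie on every $s$-$t$-path of length at most $d(s,t)+k$ are the ancestors of $t$ in a tree. For $k=0$, this is the classical dominator tree of the shortest path DAG. We compute each further tree from the previous ones in linear time, which handles all failures that increase a distance by $O(\sqrt{Mn})$. The remaining failures fall into few groups with identical effect, and one shortest path computation per group suffices.

\paragraph{Open problems.}
Our compression needs an undirected graph. The space lower bounds use graphs with $\Omega(nK)$ edges, so smaller oracles for sparser graphs are not excluded. We do not obtain deterministic $\Ot(Mn^\omega)$ preprocessing for vertex failures. We also do not determine the optimal space for reporting paths when $M$ is close to $n$.

\section{Preliminaries}\label{sec:prelim}

We assume that $G=(V,E,w)$ is simple and connected and that $M=\mathrm{poly}(n)$. The model is the word RAM with $\Theta(\log n)$-bit words and the usual arithmetic.

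Fix a shortest path tree $T$ rooted in $s$. We write $p(v)$ for the parent of $v$, $T_v$ for the vertex set of its subtree, and $T[u,v]$ for the tree path from $u$ to $v$. Every vertex is its own ancestor. We say that $u$ is \emph{above} $v$, and $v$ is \emph{below} $u$, if $u$ is a proper ancestor of $v$. A \emph{replacement path} for $(t,f)$ is a shortest $s$-$t$-path in $G-f$. We set $d(s,t,f)=\infty$ if there is none, in particular for $f\in\{s,t\}$. The \emph{excess} is
\[
\delta(t,f)=d(s,t,f)-d(s,t).
\]
Finite excesses are integers in $[0,Mn)$. For a vertex $f$, we have $\delta(t,f)=0$ unless $f$ is an ancestor of $t$.

\paragraph{Reduction to vertex failures.}
The failure of a non-tree edge changes no distance from $s$. We double all weights and subdivide every tree edge at its midpoint. The failure of a tree edge then becomes the failure of its midpoint, whose label we append to that of the lower endpoint. The replacement distances to a midpoint follow in constant time from those to its two neighbors. The parameters $n,m,M,K,\Lambda$ change only by constant factors. For the upper bounds, we therefore assume that only vertices fail. We let $F\subseteq V$ be the set of vertices that may fail.

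\paragraph{Tools.}
We use three deterministic results.
\begin{itemize}
\item Single-source distances in an undirected graph with positive integer weights can be computed in linear time~\cite{Thorup}.
\item In a rooted tree that grows by adding leaves, any sequence of insertions and lowest common ancestor (LCA) queries takes time linear in its length~\cite{Gabow}.
\item A vector of $N$ bits can be preprocessed in $O(N)$ time into $O(N)$ bits that support rank and select queries in constant time~\cite{Clark,Jacobson}. Rank counts the ones in a prefix, and select finds the $j$-th one.
\end{itemize}

The following observation is standard.

\begin{lemma}\label{lem:pivot}
Let $f$ be above $x$ and let $t\in T_x$. Then $\delta(t,f)\le\delta(x,f)$. If the inequality is strict, every replacement path for $(t,f)$ avoids all of $T[f,x]$.
\end{lemma}

\begin{proof}
Appending $T[x,t]$ to a replacement path for $(x,f)$ gives the inequality. A path that avoids $f$ and visits a vertex $v$ of $T[f,x]$ has length at least $d(s,v,f)+d(v,x)+d(x,t)\ge d(s,x,f)+d(x,t)$.
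\end{proof}

\section{Compressing Replacement Distances into Labels}\label{sec:labels}

This section proves Theorem~\ref{thm:reduction}. The label of a vertex $v$ starts with $d(s,v)$, the depth of $v$ (in edges), and the preorder interval of $T_v$. These fields answer every query $(t,f)$ in which $f$ is not above $t$. For the other queries, it is enough to find $\delta(t,f)$.

We use two levels of pivots. In a tree with $N$ vertices, one can delete at most $N/L$ vertices so that all components have fewer than $L$ vertices. To do so, proceed bottom-up and delete a vertex as soon as its remaining subtree has at least $L$ vertices. Let $\ell=\lceil n^{1/3}\rceil$. Applying this to $T$ with $L=\ell^2$ gives a set $D_1$ of at most $\ell$ \emph{pivots}. We call the components of $T-D_1$ \emph{regions}. Applying it to each region with $L=\ell$ gives a second set $D_2$, with at most $\ell$ pivots per region. We number the pivots from $1$ to at most $\ell$, separately within $D_1$ and within each region.

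The \emph{scope} $S_x$ of a pivot $x\in D_1$ is the set of vertices of $F$ above $x$. For $x\in D_2$, it is the set of vertices of $F$ above $x$ that lie in the region of $x$. Each vertex belongs to at most $2\ell$ scopes. For $i=1,2$, let $x_i(t)$ be the lowest vertex of $D_i$ above $t$, if there is one. We say that $t$ is \emph{assigned} to these pivots. A query $(t,f)$ with $f$ above $t$ falls into one of two cases.

\begin{itemize}
\item \textbf{Near case.} The vertex $f$ is $x_1(t)$ or one of the $\ell$ lowest vertices above $t$. The label of $t$ stores these at most $\ell+1$ excesses explicitly.
\item \textbf{Far case.} Otherwise, $f$ is in the scope of $x_1(t)$ or of $x_2(t)$. This is clear if $f$ is above $x_1(t)$. If it is not, then $T[f,p(t)]$ lies in one region. The $\ell$ lowest vertices of this path contain a pivot, so $f\in S_{x_2(t)}$.
\end{itemize}

The label of $t$ also stores the depths and numbers of its pivots. The case and the pivot of a query are thus found in constant time. It remains to treat the far case.

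\paragraph{Records.}
Let $t$ be assigned to $x$. A vertex $f\in S_x$ is a \emph{record} of $(x,t)$ if $\delta(t,f)>\delta(t,f')$ for all $f'\in S_x$ below $f$. Its \emph{value} is $\delta(t,f)$. The values of the records strictly decrease from top to bottom. For $f\in S_x$, let $\mu(t,f)$ be the value of the first record at or below $f$. Equivalently, $\mu(t,f)$ is the maximum of $\delta(t,f')$ over all $f'\in S_x$ at or below $f$. We have
\begin{equation}\label{eq:min}
\delta(t,f)=\min\{\delta(x,f),\ \mu(t,f)\}.
\end{equation}
Indeed, both terms are at least $\delta(t,f)$. If $\delta(t,f)<\delta(x,f)$, then by Lemma~\ref{lem:pivot} a replacement path for $(t,f)$ avoids all those $f'$, so $\mu(t,f)=\delta(t,f)$.

The label of $f$ stores $\delta(x,f)$. To store $\mu$, we have to understand where records can occur. The next lemma is the main structural step, and we use it again in Section~\ref{sec:pre}.

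Fix an integer $q\ge1$ and a path $P=(v_0,\dots,v_h)$ in $T$ with $v_0=s$. An index $i<h$ is \emph{hard} if $\delta(v_{i+1},v_i)\ge4qM$. A vertex $v_j$ is \emph{marked} if it has a neighbor in a component of $G-V(P)$ with at least $q$ vertices. For hard indices $i<i'$, the \emph{window} $[i,i']$ is marked if one of $v_i,\dots,v_{i'}$ is marked.

\begin{lemma}\label{lem:window}\leavevmode
\begin{enumerate}
\item[(a)] If the window $[i,i']$ is unmarked, then $\delta(t,v_i)=\delta(t,v_{i'})$ for all $t\in T_{v_{i'+1}}$.
\item[(b)] For any hard indices $i_1<\dots<i_k$, at most $3n/q$ of the windows $[i_j,i_{j+1}]$ are marked.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that a hard index has no short bypass:
\begin{itemize}
\item[$(*)$] If $a<i<b$ and $i$ is hard, every $v_a$-$v_b$-walk in $G-v_i$ has more than $2q$ edges.
\end{itemize}
Suppose there is such a walk with at most $2q$ edges, and let $\lambda\le2qM$ be its length. Since $P$ is a shortest path, its part between $v_{i+1}$ and $v_b$ has length at most $\lambda$. Follow $P$ to $v_a$, take the walk, and go back along $P$ to $v_{i+1}$. This gives $d(s,v_{i+1},v_i)\le d(s,v_a)+2\lambda<d(s,v_{i+1})+4qM$, so $i$ is not hard.

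(a) Let $y=v_{i'+1}$ and $t\in T_y$. We first prove $\delta(t,v_i)\le\delta(t,v_{i'})$. Let $Q$ be a replacement path for $(t,v_{i'})$; if there is none, there is nothing to show. Let $v_a$ be the last vertex of $Q$ among $v_0,\dots,v_{i'-1}$.

Suppose $a\ge i$, so that $v_a$ is unmarked. The next vertex of $Q$ is either some $v_b$ with $b>i'$, or it lies in a component $C$ of $G-V(P)$ with fewer than $q$ vertices. In the second case, $C$ has a neighbor $v_b$ with $b>i'$. Namely, if $Q$ leaves $C$, it moves to such a vertex. If it does not, then $t\in C$, and the tree path from $t$ upwards first meets $P$ in such a vertex. In all cases, $G-v_{i'}$ has a $v_a$-$v_b$-path with at most $q$ edges, contradicting $(*)$. Hence $a<i$. Replacing the part of $Q$ up to $v_a$ by $T[s,v_a]$ gives a path that avoids $v_i$ and is no longer than $Q$.

For the reverse inequality, let $Q$ be a replacement path for $(t,v_i)$. We show that it avoids $v_{i'}$. Suppose it does not. Let $v_b$ be the first vertex of $Q$ among $v_{i+1},\dots,v_h$, and let $v_a$ be the last vertex of $P$ that $Q$ visits before $v_b$. Then $a<i$. By $(*)$, the part of $Q$ between $v_a$ and $v_b$ has at least $2q$ inner vertices. They lie in one component of $G-V(P)$, so $v_b$ is marked and therefore $b>i'$. Thus $Q$ visits $v_b$, $v_{i'}$, $t$ in this order, with $v_b,t\in T_y$. Its part after $v_b$ has length at least
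\[
d(v_b,v_{i'})+d(v_{i'},t)>d(v_b,y)+d(y,t).
\]
The right-hand side is the length of a $v_b$-$t$-walk inside $T_y$, which avoids $v_i$. This contradicts the minimality of $Q$.

(b) In each marked window, choose a marked vertex $v$. Start a breadth-first search in $G-V(P)$ at a neighbor of $v$ whose component has at least $q$ vertices. Call the first $q$ vertices found the \emph{stub} of the window. Each of them is joined to $v$ by a path of at most $q$ edges that meets $P$ only in $v$.

Consider the $j$-th and $j'$-th windows with $j'\ge j+3$. The hard index $i_{j+2}$ lies strictly between their chosen vertices, so their stubs are disjoint by $(*)$. Every vertex is therefore in at most three stubs, and there are at most $3n/q$ stubs.
\end{proof}

We group the excesses into $O(\log n)$ \emph{classes}. Let $r_0=1$ if $M\le n$, and $r_0=M$ otherwise. The classes are $[0,r_0)$, the intervals $[r,2r)$ for $r=2^jr_0\le Mn$ with $j\ge0$, and $\{\infty\}$. For a finite class $I$, let $U_I(x)$ be the set of vertices that are a record of $(x,t)$ with value in $I$ for \emph{some} target $t$ assigned to $x$.

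\begin{lemma}\label{lem:universe}
If $I=[r,2r)$, then $|U_I(x)|\le25Mn/r$.
\end{lemma}

\begin{proof}
For $r<4M$ this follows from $|U_I(x)|\le n$. Otherwise, take $P=T[s,x]$ and $q=\lfloor r/(4M)\rfloor\ge r/(8M)$. Let $v_i\in U_I(x)$ be a record of $(x,t)$ with value in $I$. Lemma~\ref{lem:pivot} gives $\delta(v_{i+1},v_i)\ge\delta(t,v_i)\ge r$, so $i$ is hard. If $v_{i'}$ is the next element of $U_I(x)$ on $P$, then $\delta(t,v_i)>\delta(t,v_{i'})$ by the definition of a record. By Lemma~\ref{lem:window}(a), the window $[i,i']$ is marked. Part~(b) now gives $|U_I(x)|\le3n/q+1\le25Mn/r$.
\end{proof}

A pair $(x,t)$ has at most $\min\{|I|,|U_I(x)|\}$ records in a finite class $I$. It thus has $O(K)$ records in total, because Lemma~\ref{lem:universe} and $|U_I(x)|\le n$ give
\begin{equation}\label{eq:count}
\sum_I\min\{|I|,|U_I(x)|\}=O(K).
\end{equation}

\paragraph{Monotone sequences.}
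Part (i) of the next lemma is the Elias--Fano encoding~\cite{Elias}. Part (ii) uses a trie of constant depth. It takes more than the information-theoretic minimum, but we can afford this.

\begin{lemma}\label{lem:mono}
Let $a,b\le\mathrm{poly}(n)$. Consider a monotone sequence of length $a$ with entries in an interval of $b$ integers, given by its runs of equal entries. It can be stored with $O(1)$ access time, using a header of $O(\log n)$ bits and
\begin{enumerate}
\item[(i)] $O(a\log(2b/a))$ bits, computed in time $O(a)$, if $a\le b$;
\item[(ii)] $O(a^{1/3}b^{2/3})$ bits, computed in time $O(a^{1/3}b^{2/3})$, if $a>b$.
\end{enumerate}
In both cases, these bounds are $O((ab\min\{a,b\})^{1/3})$.
\end{lemma}

\begin{proof}
We may assume that the sequence is non-decreasing with entries in $[0,b)$. Any such sequence has a \emph{unary encoding} of $O(a+b)$ bits: write each increment as a run of zeros followed by a one. One select query recovers an entry.

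For (i), store the $\lfloor\log_2(b/a)\rfloor$ low bits of every entry explicitly. The high parts are non-decreasing and smaller than $2a$, so their unary encoding has $O(a)$ bits.

For (ii), let $B=\lceil(a/b)^{1/3}\rceil$ and extend the last run so that the length is $bB^3$. On level $j\in\{0,1,2,3\}$, cut the sequence into blocks of length $B^j$. A block is \emph{open} if it is not constant. Each level has fewer than $b$ open blocks, and level $0$ has none. We keep all $b$ blocks of level $3$ and the $B$ subblocks of every open block. For each level, we store a bit vector indicating which kept blocks are open, and the unary encoding of the first entries of the kept blocks. This takes $O(bB)$ bits. Scanning the runs alongside the kept blocks computes it in $O(bB)$ time.

To access a position, start in its block on level $3$. While the current block is open, use a rank query to locate the correct subblock. Then return the first entry of the current block.
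\end{proof}

\paragraph{The labels in the far case.}
For a pivot $x$ and a finite class $I$, list $U_I(x)$ from top to bottom as $u_1,\dots,u_a$. For $f\in S_x$, let $\pos_I(x,f)$ be the least $j$ such that $u_j$ is at or below $f$, if there is one. For every pivot $x$ with $f\in S_x$, the label of $f$ stores $\delta(x,f)$ and all $\pos_I(x,f)$. These entries are indexed by the level and number of $x$. They take $O(n^{1/3}\log^2n)$ bits.

For each of its at most two pivots $x$, the label of $t$ stores the following non-increasing sequences using Lemma~\ref{lem:mono}, together with their offsets in the label.
\begin{itemize}
\item A sequence $C$ of length $n$. The entry $C[j]$ is the class of the first record of $(x,t)$ with depth at least $j$, or the lowest class if there is no such record.
\item For each finite class $I$, a sequence $A_I$ of length $|U_I(x)|$. The entry $A_I[j]$ is the value of the first record of $(x,t)$ in class $I$ that is at or below $u_j$, or $\min I$ if there is no such record.
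\end{itemize}

To answer a query, let $g$ be the first record at or below $f$, so that $\mu(t,f)$ is the value of $g$. The entry of $C$ at the depth of $f$ is the class $I$ of $g$. If $I=\{\infty\}$, we know $\mu(t,f)$. Otherwise $g\in U_I(x)$, so $j=\pos_I(x,f)$ exists and $u_j$ lies on $T[f,g]$. Hence $A_I[j]=\mu(t,f)$. Equation~\eqref{eq:min} gives $\delta(t,f)$. All of this takes constant time.

\begin{lemma}\label{lem:assemble}
Each label has $O(\Lambda)$ bits. Given the ordered records, with their values, of all pairs $(x,t)$ with $t$ assigned to $x$, the labels can be computed in time $O(nK)$ plus $O(n^{4/3})$ evaluations of $\delta$.
\end{lemma}

\begin{proof}
The sequence $C$ has $O(\log n)$ possible entries, so it takes $O(n^{1/3}\log n)$ bits. All fields other than the bodies of the sequences $A_I$ thus take $O(n^{1/3}\log^2n)=O(\Lambda)$ bits.

Let $M\le n$. The class $[0,1)$ costs $O(n^{1/3})$ bits. For the class $[r,2r)$, we apply Lemma~\ref{lem:mono} with $a\le25Mn/r$ and $b=r$. Up to a constant factor, the total is at most
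\[
(Mn)^{1/3}\sum_{r=2^j\le Mn}\min\{r,\,Mn/r\}^{1/3}=O\big((Mn)^{1/3}(Mn)^{1/6}\big)=O(\sqrt{Mn}).
\]
The same sum bounds the encoding time.

Let $M>n$. Now $a\le n<b$ for every class, so Lemma~\ref{lem:mono}(i) applies. Its bound is increasing in $a$ up to a constant factor. The class $[0,M)$ costs $O(n\log(2M/n))$ bits. The class with $r=2^jM$ has $a\le25n/2^j$ and costs $O(n2^{-j}(j+\log(2M/n)))$ bits. The sum is $O(\Lambda)$, and the encoding time is $O(n)$.

The scopes have total size $O(n^{4/3})$. We obtain all sets $U_I(x)$ and all positions by flagging the records and scanning each scope once per class. This takes time $O(nK+n^{4/3}\log n)=O(nK)$. The runs of $C$ and $A_I$ are then read off from the depths and positions of the records. We evaluate $\delta$ only for the near case and for the entries $\delta(x,f)$.
\end{proof}

In the setting of Theorem~\ref{thm:reduction}, one bottom-up scan of $S_x$ finds the records of $(x,t)$ in $O(n)$ time. There are at most $2n$ such pairs, so the theorem follows.

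\subsection{Extension to Paths}

We prove the upper bound of Theorem~\ref{thm:paths}. We start from the oracle and the records, both of which Section~\ref{sec:pre} computes in time $O(mK)$. Let $t\ne s$ and $\delta(t,f)<\infty$. A neighbor $u$ of $t$ is a \emph{predecessor} for $(t,f)$ if $d(s,u,f)+w(u,t)=d(s,t,f)$. It suffices to return a predecessor in constant time. Iterating then traces a replacement path back to $s$. Asking once for every $t$ even gives a shortest path tree of $G-f$ in time $O(n)$.

During preprocessing, a predecessor can be found with $O(\deg(t))$ distance queries. In the near case we store one explicitly. If $f$ is not above $t$, then $p(t)$ is a predecessor. The same holds in the far case if $\delta(t,f)=\delta(x,f)$, since $\delta(t,f)\le\delta(p(t),f)\le\delta(x,f)$ by Lemma~\ref{lem:pivot}.

By~\eqref{eq:min}, the remaining queries satisfy $\delta(t,f)=\mu(t,f)<\delta(x,f)$. For each finite record value $k$ of $(x,t)$, let $f_k$ be the highest vertex of $S_x$ with $\mu(t,f_k)=k<\delta(x,f_k)$, if there is one. The vertices with $\mu(t,\cdot)=k$ form an interval of $S_x$, so a range-maximum tree over $\delta(x,\cdot)$ finds $f_k$ in time $O(\log n)$. By Lemma~\ref{lem:pivot}, every replacement path for $(t,f_k)$ avoids $T[f_k,x]$. A predecessor for $(t,f_k)$ therefore serves all remaining queries with $\mu(t,f)=k$.

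For each class $I$, we store these predecessors in an array. It is indexed either by the value $k\in I$ or by the position $j$ in $U_I(x)$, with $k=A_I[j]$, whichever gives the shorter array. By~\eqref{eq:count}, this takes $O(K)$ words per target. The total time is $O(mK+nK\log n)$.

\section{Lower Bounds}\label{sec:lower}

We add a spacing parameter $\Delta$ to the construction of~\cite{BCFS21}; similar graphs appear in~\cite{CC19,PP16}. Let $H$ be a graph with weights in $[1,M]$ and distinct \emph{terminals} $a_1,\dots,a_k$. Add a path $(s=v_0,v_1,\dots,v_{k+1})$ with unit weights. Join $v_i$ to $a_i$ by a new path of length $(\Delta+1)(k-i)+1$, using as few edges as the weight bound allows. This adds $O(k+k^2\Delta/M)$ vertices and edges. The direct route from $s$ through $v_i$ to $a_i$ has length $\lambda_i=k+1+\Delta(k-i)$. Let $f_i$ be the vertex $v_{i+1}$ or the edge $\{v_i,v_{i+1}\}$.

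\begin{lemma}\label{lem:gadget}
Let $t\in V(H)$. The $s$-$t$-paths that avoid $f_i$ and are shorter than $\lambda_i+\Delta$ are exactly those that consist of the direct route to $a_i$ followed by an $a_i$-$t$-path in $H$ shorter than $\Delta$.
\end{lemma}

\begin{proof}
A path that avoids $f_i$ first enters $H$ at some $a_j$ with $j\le i$, after length $\lambda_j$. For $j<i$, we have $\lambda_j\ge\lambda_i+\Delta$. To leave $H$ and return, the path must traverse two different joining paths, and one of them is longer than $\Delta$.
\end{proof}

Below, $n$ is sufficiently large and $k=\lfloor K\rfloor$. All constructed graphs have $O(n)$ vertices.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For $M\le n$, take $\Delta=2$. Let $H$ be any unweighted bipartite graph between the terminals and vertices $b_1,\dots,b_n$. By Lemma~\ref{lem:gadget}, $d(s,b_j,f_i)=\lambda_i+1$ if and only if $\{a_i,b_j\}$ is an edge. The oracle must distinguish $2^{kn}$ graphs.

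For $M>n$, we have $k=n$. Let $W=\lceil M/(2n)\rceil$ and $\Delta=2W+1$. Let $H$ be the complete bipartite graph on the same vertices, with arbitrary integer weights in $[W,2W]$. Every edge of $H$ is a shortest path in $H$, so $d(s,b_j,f_i)=\lambda_i+w(a_i,b_j)$. The oracle must distinguish $(W+1)^{n^2}$ graphs, which takes $\Omega(n^2\log(2M/n))$ bits.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:paths}]
Take $\Delta=3$ and unit weights in $H$. Give each terminal $g=\lfloor n/k\rfloor=\Omega(n^{\varepsilon/2})$ private neighbors. For all $i\le k$ and $j\le n$, join $b_j$ to exactly one private neighbor of $a_i$, chosen arbitrarily. By Lemma~\ref{lem:gadget}, the replacement path for $(b_j,f_i)$ is unique and passes through that neighbor. The oracle must distinguish $g^{kn}$ graphs, which takes $\Omega(nK\log n)$ bits.
\end{proof}

\paragraph{Preprocessing time.}
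The lemma also carries the reduction of Chechik and Cohen~\cite{CC19} over to weights. Consider two Boolean $n\times n$ matrices with at most $m\ge n$ ones. Let $H$ be the three-layer graph that has them as its biadjacency matrices, and take $\Delta=3$. If the terminals are $k$ vertices of the first layer, the oracle reveals $k$ rows of the product. So $O(n/K)$ oracles and $O(n^2)$ queries compute the whole product.

The hypothesis used in~\cite{CC19} says that combinatorial algorithms need time $mn^{1-o(1)}$ for this product. Under it, for $m\ge n^{1+\Omega(1)}$, no combinatorial oracle with query time $n^{o(1)}$ improves our preprocessing time by a polynomial factor. None of our theorems depends on this hypothesis.

\section{Deterministic Preprocessing}\label{sec:pre}

We now prove Theorem~\ref{thm:main}, with $F=V$. If $M>n$, we compute the distances in all graphs $G-f$ in time $O(mn)$ and apply Theorem~\ref{thm:reduction}. So let $M\le n$, and set
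\[
q=\big\lceil\sqrt{n/M}\,\big\rceil\qquad\text{and}\qquad R=4qM.
\]
Then $q$, $n/q$, and $R$ are all $O(K)$. By Lemma~\ref{lem:assemble}, it is enough to find the records and to be able to evaluate $\delta$ in time $O(\log n)$. We treat excesses smaller than $R$ first.

\paragraph{Small excesses.}
For $k\ge0$, let $\Dom_k(t)=\{f:\delta(t,f)>k\}$. These are the vertices that lie on every $s$-$t$-path of length at most $d(s,t)+k$. The set contains $s$ and $t$ and is contained in $T[s,t]$. For every ancestor $y$ of $t$, Lemma~\ref{lem:pivot} gives
\begin{equation}\label{eq:dom}
\Dom_k(t)\cap T[s,y]\subseteq\Dom_k(y).
\end{equation}
Equality holds if $y\in\Dom_k(t)$. In that case, every $s$-$t$-path of length at most $d(s,t)+k$ has a prefix that ends in $y$ and has length at most $d(s,y)+k$, so the path contains $\Dom_k(y)$. It follows that there is a tree $\Gamma_k$ on $V$, rooted in $s$, in which the ancestors of each $t$ are exactly $\Dom_k(t)$. We write $\lca_k$ for lowest common ancestors in $\Gamma_k$.

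\begin{lemma}\label{lem:dom}
The trees $\Gamma_0,\dots,\Gamma_{R-1}$ and their LCA data structures can be computed in time $O(mR)$.
\end{lemma}

\begin{proof}
For a neighbor $u$ of $t$, let $c(u,t)=d(s,u)+w(u,t)-d(s,t)\ge0$. For $t\ne s$ and $f\ne t$, we have $\delta(t,f)=\min_u\{\delta(u,f)+c(u,t)\}$. Hence
\begin{equation}\label{eq:rec}
\Dom_k(t)=\{t\}\cup\bigcap_{u:\ c(u,t)\le k}\Dom_{k-c(u,t)}(u).
\end{equation}
The parent $p=p(t)$ has $c(p,t)=0$, so $\Dom_k(p)$ is one of the intersected sets.

Consider a neighbor $u$ with $0<c(u,t)\le k$. Let $j=k-c(u,t)$ and $y_u=\lca_j(p,u)$. The vertex $y_u$ is an ancestor of $p$ in $T$. We have
\[
\Dom_k(p)\cap\Dom_j(u)=\Dom_k(p)\cap\Dom_j(y_u)=\Dom_k(p)\cap\Dom_k(y_u).
\]
The first equality holds because $\Dom_k(p)\subseteq\Dom_j(p)$ and $\Dom_j(p)\cap\Dom_j(u)=\Dom_j(y_u)$. The second follows from $\Dom_k(y_u)\subseteq\Dom_j(y_u)\subseteq T[s,y_u]$ and~\eqref{eq:dom}. For neighbors with $c(u,t)=0$, put $y_u=u$.

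By~\eqref{eq:rec}, the parent of $t$ in $\Gamma_k$ is the lowest common ancestor in $\Gamma_k$ of all these vertices $y_u$. Each of them is strictly closer to $s$ than $t$. We build the trees by increasing $k$, and in each tree we insert the vertices as leaves by increasing distance from $s$. Inserting $t$ takes $O(\deg(t))$ LCA queries. The vertices are sorted only once, in time $O(n\log n)=O(mR)$.
\end{proof}

One LCA query decides whether $\delta(t,f)>k$, for any $k<R$. A binary search therefore finds $\min\{\delta(t,f),R\}$ in time $O(\log n)$.

\paragraph{Large excesses.}
Call a vertex $y\ne s$ \emph{hard} if $\delta(y,p(y))\ge R$. On a path as in Lemma~\ref{lem:window}, the vertex $v_{i+1}$ is hard exactly if the index $i$ is. The tree $\Gamma_{R-1}$ identifies the hard vertices. For a hard vertex $y$, let $y^-$ be the lowest hard vertex above it, if there is one.

Call $y$ \emph{big} if $|T_y|\ge q$, and \emph{small} otherwise. Every vertex has fewer than $q$ small ancestors. The big vertices form a subtree of $T$ that contains $s$ and has at most $n/q$ leaves. Let $\mathcal P$ be the set of its root-to-leaf paths. For each $P\in\mathcal P$, we compute the components of $G-V(P)$ and the marked vertices. This takes total time $O(mn/q)$.

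A big hard vertex $y$ is a \emph{follower} if $y^-$ exists and the window from $p(y^-)$ to $p(y)$ is unmarked for \emph{some} $P\in\mathcal P$ containing $y$. All other big hard vertices are \emph{leaders}. By Lemma~\ref{lem:window}(b), each $P\in\mathcal P$ contains at most $3n/q+1$ leaders. By part~(a), every follower $y$ satisfies
\begin{equation}\label{eq:follow}
\delta(t,p(y))=\delta(t,p(y^-))\qquad\text{for all }t\in T_y.
\end{equation}

\begin{lemma}\label{lem:eval}
After $O(mK)$ preprocessing time, we can evaluate $\delta(t,p(y))$ in constant time, given a small or hard vertex $y\ne s$ and $t\in T_y$. Any other excess can be evaluated in time $O(\log n)$.
\end{lemma}

\begin{proof}
The failure of $s$ is trivial, so let $f\ne s$. Let $W\subseteq V\setminus\{s,f\}$, and suppose that we know $d(s,u,f)$ for all neighbors $u\notin W$ of $W$. Add a new source to $G[W]$. Join it to each $t\in W$ by an edge of weight $\min\{d(s,u,f)+w(u,t)\}$, taken over the neighbors $u\notin W$ of $t$, whenever this is finite. One shortest path computation then gives $d(s,t,f)$ for all $t\in W$, in time $O(\sum_{t\in W}\deg(t))$. We use this routine twice and store its results in arrays indexed by preorder numbers.

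First, for every parent $f$ of a leader, we apply it to $W=T_f\setminus\{f\}$. The vertices outside $T_f$ have excess $0$. To bound the cost, fix $t$ and a path $P\in\mathcal P$ that contains all big ancestors of $t$. If the parent $f$ of a leader is above $t$, then $f$ lies on $P$. Either the leader lies on $P$ too, or $f$ has two big children. Fewer than $n/q$ vertices have two big children. So $t$ belongs to at most $4n/q+1$ of the sets $W$, and the total time is $O(mn/q)$.

We can now evaluate $\delta(t,p(y))$ for every big $y$ and $t\in T_y$. If $y$ is hard, let $z$ be its lowest ancestor that is a leader, which we store with $y$. Repeated use of~\eqref{eq:follow} gives $\delta(t,p(y))=\delta(t,p(z))$, a stored value. If $y$ is not hard, the excess is less than $R$ by Lemma~\ref{lem:pivot}, and we use the binary search.

Second, for every $f$, we apply the routine to the union $W_f$ of the sets $T_y$ over the small children $y$ of $f$. A neighbor of $W_f$ outside $W_f$ is $f$ itself, or lies outside $T_f$, or lies in the subtree of a big child of $f$. Only the last case needs an evaluation, which takes time $O(\log n)$, and it occurs only if $f$ is big. Each vertex lies in fewer than $q$ sets $W_f$, and in at most one for which $f$ is big. The total time is $O(mq+m\log n)$.

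Finally, for an arbitrary $f$ above $t$, a binary search among the children of $f$ finds the child $y$ with $t\in T_y$.
\end{proof}

\paragraph{Finding the records.}
Let $t$ be assigned to a pivot $x$ with non-empty scope. Since $F=V$, the scope $S_x$ is a suffix of the path $T[s,p(x)]$. We find the records of $(x,t)$ in time $O(K)$.

For $0\le k<R$, let $e_k=\lca_k(p(x),t)$, and let $e_{-1}=p(x)$. By~\eqref{eq:dom}, $e_k$ is the lowest vertex $f$ above $x$ with $\delta(t,f)>k$. A record of value $k$ is the lowest such vertex with excess at least $k$. So it exists exactly if $e_{k-1}\ne e_k$ and $e_{k-1}\in S_x$, and it is then equal to $e_{k-1}$. This gives all records of value less than $R$ in time $O(R)$.

For the other records, let $y(f)$ be the child of $f\in S_x$ on the path to $x$. Call $f$ a \emph{candidate} if
\begin{itemize}
\item $y(f)$ is small, or
\item $y(f)$ is big and hard, and the next big hard vertex below it on $T[s,x]$ is a leader or does not exist.
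\end{itemize}
There are at most $q+3n/q+2=O(K)$ candidates. They do not depend on $t$, so one scan of every scope lists them in total time $O(n^{4/3})$.

Every record $f$ of value at least $R$ is a candidate. Indeed, $y(f)$ is hard by Lemma~\ref{lem:pivot}. If $f$ were not a candidate, there would be a follower $y$ on $T[s,x]$ with $y^-=y(f)$. By~\eqref{eq:follow}, the vertex $p(y)\in S_x$ below $f$ would have the same excess as $f$, which is impossible for a record.

We scan the candidates from bottom to top and evaluate their excesses in constant time each, using Lemma~\ref{lem:eval}. We keep a candidate if its excess is at least $R$ and exceeds all excesses seen so far. All records of value at least $R$ are kept. Nothing else is kept, since a non-record of excess at least $R$ has a record of at least the same value below it, and that record is a candidate.

The records of all pairs are thus found in time $O(nK)$. Together with Lemmas~\ref{lem:assemble}, \ref{lem:dom}, and~\ref{lem:eval}, the whole construction takes time $O(mK+nK+n^{4/3}\log n)=O(mK)$. This proves Theorem~\ref{thm:main}.

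\begin{thebibliography}{99}\small

\bibitem{BCCFS22} D.~Bil\`o, K.~Choudhary, S.~Cohen, T.~Friedrich, and M.~Schirneck. Deterministic sensitivity oracles for diameter, eccentricities and all pairs distances. ICALP 2022. arXiv:2204.10679.

\bibitem{BCGLPP18} D.~Bil\`o, K.~Choudhary, L.~Gual\`a, S.~Leucci, M.~Parter, and G.~Proietti. Efficient oracles and routing schemes for replacement paths. STACS 2018.

\bibitem{BCFS21} D.~Bil\`o, S.~Cohen, T.~Friedrich, and M.~Schirneck. Near-optimal deterministic single-source distance sensitivity oracles. ESA 2021. arXiv:2106.15731.

\bibitem{CC19} S.~Chechik and S.~Cohen. Near optimal algorithms for the single source replacement paths problem. SODA 2019.

\bibitem{CM20} S.~Chechik and O.~Magen. Near optimal algorithm for the directed single source replacement paths problem. ICALP 2020. arXiv:2004.13673.

\bibitem{Clark} D.~Clark. \emph{Compact Pat Trees}. PhD thesis, University of Waterloo, 1996.

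\bibitem{DG22} D.~Dey and M.~Gupta. Near optimal algorithm for fault tolerant distance oracle and single source replacement path problem. ESA 2022. arXiv:2206.15016.

\bibitem{Elias} P.~Elias. Efficient storage and retrieval by content and address of static files. \emph{J.~ACM} 21(2), 1974.

\bibitem{Gabow} H.~N.~Gabow. A data structure for nearest common ancestors with linking. \emph{ACM Trans.\ Algorithms} 13(4), 2017.

\bibitem{GV20} F.~Grandoni and V.~Vassilevska Williams. Faster replacement paths and distance sensitivity oracles. \emph{ACM Trans.\ Algorithms} 16(1), 2020.

\bibitem{GS18} M.~Gupta and A.~Singh. Generic single edge fault tolerant exact distance oracle. ICALP 2018. arXiv:1805.00190.

\bibitem{HI26} K.~Harada and T.~Izumi. A simple algorithm for the directed multiple source replacement paths problem. arXiv:2608.16615, 2026.

\bibitem{Jacobson} G.~Jacobson. Space-efficient static trees and graphs. FOCS 1989.

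\bibitem{PP16} M.~Parter and D.~Peleg. Sparse fault-tolerant BFS structures. \emph{ACM Trans.\ Algorithms} 13(1), 2016.

\bibitem{Thorup} M.~Thorup. Undirected single-source shortest paths with positive integer weights in linear time. \emph{J.~ACM} 46(3), 1999.

\end{thebibliography}
\end{document}
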